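\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Universal Sentences over Random Quotients\\ of Acylindrically Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated acylindrically hyperbolic group with no
non-trivial finite normal subgroup, and let $\Gamma$ be its quotient by at most
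$e^{dn}$ independent random walks of length $n$. We prove that if $d>0$ is small
enough, then with overwhelming probability every solution in $\Gamma$ of every
system of equations of size at most $\kappa n/\ln n$ lifts to a solution in $G$.
The bound is optimal up to the constant $\kappa$. We deduce Knight's conjecture
for universal sentences over $G$, in the few relators model and at small positive
density. The result covers hyperbolic groups with torsion, mapping class groups
and $\mathrm{Out}(F_k)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Tarski asked whether a first order sentence can tell two non-abelian free groups
apart. Sela \cite{Sela} and Kharlampovich--Myasnikov \cite{KM} showed that it
cannot. Knight later conjectured that a fixed sentence is also unable to tell a
free group from its random quotients (see \cite{KS}). For universal sentences in
Gromov's density model, this was proved by Kharlampovich and Sklinos \cite{KS} at
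densities below $1/16$, and by Massalha \cite{Mas} at all densities below $1/2$.
Sentences with more quantifiers are treated in \cite{KMS}.

Random quotients make sense over any group, and they have a rich theory over
acylindrically hyperbolic groups \cite{MS,ABMNR}. Coulon, Fournier-Facio and Ho
\cite{CFH} proved the one-quantifier case of Knight's conjecture for random
quotients of torsion-free hyperbolic groups, in the few relators model. They
point out that their method does not apply to the density model. They also
suggest an extension to more general groups acting on hyperbolic spaces, and
single out torsion as a difficulty. This leaves the following question open.

\begin{question}\label{q:main}
Let $G$ be a finitely generated acylindrically hyperbolic group with no
non-trivial finite normal subgroup. Does a universal sentence have the same truth
value in $G$ and in a random quotient of $G$, with few relators or at positive
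density?
\end{question}

The condition on finite normal subgroups cannot be dropped
(Remark~\ref{rem:radical}). We answer the question affirmatively. The model,
described in Section~\ref{sec:model}, depends on a finitely supported measure
$\mu$ on $G$ and includes the few relators model.

\begin{thm}\label{thm:knight}
Let $G$ be as in Question~\ref{q:main}. There is $d_0=d_0(G,\mu)>0$ with the
following property. Let $\psi$ be a Boolean combination of universal sentences
with constants in $G$. Then $\psi$ holds in $G$ if and only if it holds, with
overwhelming probability, in the random quotient of $G$ of density at most $d_0$.
\end{thm}

The theorem applies to non-elementary hyperbolic groups with no non-trivial finite
normal subgroup, to non-trivial finitely generated free products other than the
infinite dihedral group, to mapping class groups of closed orientable surfaces of
genus at least $3$, and to $\mathrm{Out}(F_k)$ for $k\ge3$. It follows from a
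lifting theorem which holds for all systems up to a given size at once.

\begin{thm}[Main Theorem]\label{thm:main}
Let $G$ be as in Question~\ref{q:main}, with a finite generating set $S$. There
are $d_0,\kappa>0$ such that, for all large $n$, the random quotient
$\pi:G\to\Gamma$ of level $n$ and density at most $d_0$ has the following property
with probability at least $1-e^{-\kappa n}$.

For every system of equations $\Sigma$ with constants in $S$ and size
$|\Sigma|\le\kappa n/\ln n$, every solution of $\Sigma$ in $\Gamma$ is the image
under $\pi$ of a solution of $\Sigma$ in $G$.
\end{thm}

The order $n/\ln n$ is optimal for every $G$ (Proposition~\ref{prop:sharp}). We
do not determine the optimal density. In particular, for free groups our argument
does not reach the bound $1/2$ of \cite{Mas}. Nor do we treat alternations of
quantifiers.

The lifting theorems of \cite{Mas} and \cite{CFH} handle long solutions by the
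shortening argument and equational noetherianity. An acylindrically hyperbolic
group need not be equationally noetherian, and we use neither tool. We correct an
arbitrary lift of a solution in two steps.

The first step produces a lift that satisfies the equations up to a number of
conjugates of relators that is linear in $|\Sigma|$. It is in the spirit of the
canonical representatives of Rips and Sela \cite{RS}, with the exact projections
of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS} in place of local
finiteness. The second step removes these relators one at a time. It uses the
dichotomy that Massalha \cite{Mas} applies to van Kampen diagrams over free
groups. Either some relator has a part that is matched with nothing else, and then
it can be eliminated, or a definite proportion of the relators consists of
repetitions, which is unlikely. Our bound on repetitions is a multiple version of
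the matching estimates of Maher and Sisto \cite{MS}.

The paper is organized as follows.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:proj} recalls exact
projections and the shape of triangles of standard paths.

Section~\ref{sec:defect} carries out the first step, and
Section~\ref{sec:remove} the second. Both are deterministic.

Section~\ref{sec:random} shows that random relators satisfy the hypotheses of the
two steps. Section~\ref{sec:cons} deduces the theorems.

\section{The Density Model over a Group}\label{sec:model}

Throughout, $G$ is as in Question~\ref{q:main}, $S$ is a finite generating set,
and $\mu$ is a finitely supported probability measure whose support generates $G$
as a semigroup. We refer to \cite{DGO,Osin} for acylindrically hyperbolic groups.

\begin{defn}
Let $N=N(n)$ satisfy $1\le N\le e^{dn}$, and let $r_1,\dots,r_N$ be the positions
at time $n$ of $N$ independent $\mu$-random walks. Let $K$ be their normal
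closure. We call $\pi:G\to\Gamma=G/K$ the \emph{random quotient of level $n$ and
density at most $d$}. The \emph{few relators model} is the case of constant $N$.
A property holds with \emph{overwhelming probability} if its probability tends to
$1$ as $n\to\infty$.
\end{defn}

\begin{defn}
A \emph{system of equations} $\Sigma$ is a finite set of words $w$ in variables,
elements of $S$, and their inverses. It stands for the equations $w=1$. Its
\emph{size} is $|\Sigma|=\sum_{w\in\Sigma}|w|$. In $\Gamma$, the constant $s$ is
interpreted as $\pi(s)$.
\end{defn}

A \emph{conjugate of a relator} is an element $zr_i^{\pm1}z^{-1}$ with $z\in G$.

\section{Projections and Standard Paths}\label{sec:proj}

\subsection{Projection Systems}

\begin{defn}
A \emph{projection system} with constant $\theta>0$ consists of a $G$-set $\V$ of
\emph{vertices} and of functions $p_v:\X\setminus\{v\}\to\R$ for $v\in\V$, where
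$\X=G\sqcup\V$ is the set of \emph{points}. Writing
$a_v(x,y)=|p_v(x)-p_v(y)|$, we require:
\begin{enumerate}
\item[(P1)] $a_{gv}(gx,gy)=a_v(x,y)$ for all $g\in G$;
\item[(P2)] if $u,v\in\V$ and $a_u(x,v)>\theta$, then $p_v(x)=p_v(u)$;
\item[(P3)] for all $x,y$, only finitely many $v$ satisfy $a_v(x,y)>\theta$.
\end{enumerate}
\end{defn}

The exact equality in (P2) is what lets us handle solutions of unbounded length.
Such systems arise as follows.

Let $G$ act on a $\delta$-hyperbolic geodesic space $X$ with base point $o$. Let
$g_1,\dots,g_N\in G$, and let $\gamma_i:\R\to X$ be
$(\lambda,\delta)$-quasi-geodesics, parametrized by arc length, with
$g_i\gamma_i(t)=\gamma_i(t+L_i)$ and $L_i>0$. Put
$\V=\bigsqcup_iG/\langle g_i\rangle$. For $v=h\langle g_i\rangle$, fix the
representative $h$ and put
\[
\gamma_v=h\gamma_i,\qquad \rho_v=hg_ih^{-1},\qquad L_v=L_i .
\]

\begin{thm}[\cite{BBF,BBFS}]\label{thm:system}
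Let $\Delta\ge\max(\delta,1)$. Suppose that for all $u\ne v$, the nearest point
projection of $\gamma_u$ to $\gamma_v$ has diameter at most $\Delta$. Then $\V$
carries a projection system with constant $\theta=C_0\Delta$, where $C_0\ge1$
depends only on $\lambda$, such that:
\begin{enumerate}
\item[(a)] for all $g$ and $v$ there is $j\in\Z$ with $p_{gv}(gx)=p_v(x)+jL_v$
for all $x$, and $j=1$ if $g=\rho_v$;
\item[(b)] if $x\in G$ and $\gamma_v(t)$ is a nearest point to $xo$, then
$|p_v(x)-t|\le\theta$;
\item[(c)] if $x,y\in G$ and $d(xo,yo)\le\Delta$, then $a_v(x,y)\le\theta$.
\end{enumerate}
\end{thm}

\begin{proof}
Assign to each vertex its parameter line, and to each $x\in G$ a one-point space.
Projecting $\gamma_u$ or $xo$ to $\gamma_v$ gives subsets $P_v(x)$ of the parameter
line of $v$. This is the standard example of a family satisfying the axioms of
\cite{BBF}: bounded diameter, the Behrstock inequality, and finiteness. By
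rescaling $X$, their constant $\xi$ can be taken to be a multiple of $\Delta$
that depends only on $\lambda$.

We apply \cite[Theorem 4.1]{BBFS}, in the form recorded in
\cite[Section 2]{BBF2}. It replaces the sets $P_v(x)$, equivariantly, by subsets
$P'_v(x)$ of their $\xi$-neighborhoods. These satisfy the same axioms with
constant $11\xi$, and in addition
\[
\operatorname{diam}\bigl(P'_u(x)\cup P'_u(v)\bigr)>11\xi
\quad\Longrightarrow\quad P'_v(x)=P'_v(u).
\]
Put $p_v(x)=\inf P'_v(x)$. The group acts on the parameter lines by translations
through multiples of the numbers $L_v$, which gives (a). For $C_0$ large, (b)
holds by construction, and (c) holds because nearest point projection is coarsely
Lipschitz.
\end{proof}

\subsection{Standard Paths and Triangles}

Fix a projection system. The \emph{standard path} between points $x,y$ is
\[
I(x,y)=\{v\in\V\setminus\{x,y\}:\ a_v(x,y)>3\theta\}.
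\]
The next two lemmas are versions of results in \cite{BBFS}. We include the proofs
since we need the exact values of the projections.

\begin{lem}\label{lem:order}
\begin{enumerate}
\item If $v\in I(x,y)$, then $I(x,y)=I(x,v)\sqcup\{v\}\sqcup I(v,y)$. Moreover,
$p_u(y)=p_u(v)$ for $u\in I(x,v)$, and $p_u(x)=p_u(v)$ for $u\in I(v,y)$.
\item The set $I(x,y)$ is linearly ordered by
\[
u<v\iff p_v(u)=p_v(x)\iff p_u(v)=p_u(y).
\]
The predecessors of $v$ form $I(x,v)$. Exchanging $x$ and $y$ reverses the order.
\item If $(v_k)_{k\in\Z}$ are vertices with $v_k\in I(v_{k-1},v_{k+1})$ for all
$k$, then $v_k\in I(v_j,v_l)$ whenever $j<k<l$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u\notin\{v,x,y\}$ be a vertex. One of $a_v(x,u)$, $a_v(u,y)$ exceeds
$\theta$, so by (P2) $p_u(v)$ equals $p_u(x)$ or $p_u(y)$. If $y$ is a vertex,
(P2) gives $p_y(x)=p_y(v)$, so $y\notin I(x,v)$. Likewise $x\notin I(v,y)$. The
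claims follow.

(2) If $p_v(u)=p_v(x)$, then $a_v(u,y)>\theta$, so $p_u(v)=p_u(y)$. The converse
is symmetric. By (1), exactly one of $u<v$ and $v<u$ holds for distinct $u,v$. If
$u<v<w$, then $a_v(u,w)=a_v(x,y)>\theta$, so $p_u(w)=p_u(v)=p_u(y)$ and $u<w$.

(3) By (P2) and induction on $k-j$, we have $v_j\ne v_k$ and
$p_{v_k}(v_j)=p_{v_k}(v_{k-1})$ for $j<k$. Likewise
$p_{v_k}(v_l)=p_{v_k}(v_{k+1})$ for $l>k$.
\end{proof}

Given points $x,y,z$, the \emph{leg} at $x$ of the triangle $(x,y,z)$ is
\[
A_x=\{v\in I(x,y)\cap I(x,z):\ p_v(y)=p_v(z)\}.
\]
The legs $A_y$ and $A_z$ are defined in the same way.

\begin{lem}\label{lem:tripod}
\begin{enumerate}
\item The set $I(x,y)\cap I(x,z)$ is an initial segment of both paths, with the
same order. All its vertices, except possibly the last one, lie in $A_x$.
\item The path $I(x,y)$ consists of $A_x$, then at most two vertices, then $A_y$
in reverse order.
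\end{enumerate}
In particular, $I(x,y)$ and $I(x,z)$ have a common initial segment that misses at
most $|I(y,z)|+2$ vertices of each.
\end{lem}

\begin{proof}
If one of the three points lies on the opposite side, the claims follow from
Lemma~\ref{lem:order}. Assume that this is not the case.

Let $u<v$ in $I(x,y)$, and suppose that $a_v(x,z)>\theta$. Then
$a_v(u,z)=a_v(x,z)>\theta$, so $p_u(z)=p_u(v)=p_u(y)$. Thus all predecessors of
$v$ lie in $A_x$. This proves (1), as the condition $p_v(u)=p_v(x)$ defining the
order involves neither $y$ nor $z$.

Symmetrically, if $a_v(y,z)>\theta$, then all successors of $v$ lie in $A_y$.
Every $v\in I(x,y)$ satisfies one of these two inequalities. Hence there are no
three vertices $u<v<w$ outside $A_x\cup A_y$, which proves (2).
\end{proof}

\section{Lifting Solutions up to Boundedly Many Relators}\label{sec:defect}

In this section we use the system of Theorem~\ref{thm:system} with $g_i=r_i$. We
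assume that $X$ is a graph, that $o$ is a vertex of it, and that
\begin{equation}\label{eq:sc}
d(o,so)\le\Delta\ \ (s\in S),\qquad L_v\ge C_1\theta\ \ (v\in\V),
\end{equation}
where $C_1>3$ is a sufficiently large constant depending only on $\lambda$.

The groups $\langle\rho_v\rangle$, together with trivial groups at the points of
$G$, form an equivariant spinning family in the sense of \cite{CMM}. Indeed,
$a_v(x,hx)\ge C_1\theta$ for $1\ne h\in\langle\rho_v\rangle$. We use the
Greendlinger lemma for such families, in the following form.

\begin{thm}[{\cite[Proposition 3.2]{CM}}]\label{thm:green}
If $C_1$ exceeds an absolute constant, then $K$ carries a well-founded order
$\prec$ with the following property. For every $k\in K\setminus\{1\}$ there are
$v\in\V$ and $h\in\langle\rho_v\rangle$ such that $a_v(1,k)>9\theta$ and
$hk\prec k$.
\end{thm}

In \cite{CM} the lower bound is a tenth of the spinning constant, and the
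spinning constant must exceed a threshold that is linear in $\theta$; see also
\cite{ABMNR}.

\subsection{Bending an Element}

For $v\in\V$ and points $x,y\neq v$, put
\[
c_v(x,y)=\lfloor p_v(y)/L_v\rfloor-\lfloor p_v(x)/L_v\rfloor .
\]
These integers satisfy $c_v(x,y)+c_v(y,z)=c_v(x,z)$, and they are $G$-invariant
by Theorem~\ref{thm:system}(a). For $x,y,g\in G$, define
\[
B(x,y)=\prod_{v\in I(x,y)}\rho_v^{-c_v(x,y)},\qquad \varphi(g)=B(1,g)\,g,
\]
where the factors are written from left to right in the order of $I(x,y)$. Then
$B(y,x)=B(x,y)^{-1}$ and $B(gx,gy)=gB(x,y)g^{-1}$. It follows that
$\varphi(g^{-1})=\varphi(g)^{-1}$. Also $\pi\circ\varphi=\pi$.

\begin{lem}\label{lem:twelve}
If $g_1g_2g_3=1$, then $\varphi(g_1)\varphi(g_2)\varphi(g_3)$ is a product of at
most $12$ conjugates of relators.
\end{lem}

\begin{proof}
Put $x=1$, $y=g_1$, $z=g_1g_2$. The element in question is
$B(x,y)B(y,z)B(z,x)$. By Lemma~\ref{lem:tripod}, at most six vertices lie on a
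side of the triangle and in no leg. We change the exponents at these vertices.
Note that $|c_v|\le1$ for a side that does not contain $v$, since
$3\theta<L_v$.

If $v$ lies on exactly one side, its exponent has absolute value at most $2$, by
additivity. We delete its factor. If $v$ lies on exactly two sides, say $I(x,y)$
and $I(x,z)$, then $c_v(x,y)$ and $c_v(x,z)$ differ by at most $1$. We make them
equal. They are already equal for $v\in A_x$. Changing one exponent by $1$
multiplies the whole product by a conjugate of a relator, and we have made at most
$12$ such changes.

By Lemma~\ref{lem:tripod}(1), at most one vertex $w$ lies on all three sides.
After the changes, $B(x,y)$ has the form $Q_x\rho_w^{-c_w(x,y)}Q_y^{-1}$, where
$Q_x$ is the product over $(I(x,y)\cap I(x,z))\setminus\{w\}$, and similarly for
the other sides. The middle factor is omitted if $w$ does not exist. Since
$c_w(x,y)+c_w(y,z)+c_w(z,x)=0$, the modified product is trivial.
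\end{proof}

\subsection{Reduced Lifts}

\begin{defn}
An element $g\in G$ is \emph{reduced} if for every $v\in I(1,g)$, the number
$p_v(g)-p_v(1)$ is at distance more than $3\theta$ from $L_v\Z$.
\end{defn}

The inverse of a reduced element is reduced. If $s\in S\cup\{1\}$, then $I(1,s)$
is empty, so $s$ is reduced and $\varphi(s)=s$.

\begin{lem}\label{lem:exists}
Every element of $\Gamma$ has a reduced preimage in $G$.
\end{lem}

\begin{proof}
Choose a preimage $g$ minimizing $d(o,go)$. Suppose that $v\in I(1,g)$ and that
$p_v(g)-p_v(1)$ is within $3\theta$ of $jL_v$. Then $j\ne0$. Let $\gamma_v(s)$
and $\gamma_v(t)$ be nearest points to $o$ and $go$. By
Theorem~\ref{thm:system}(b), $|t-s-jL_v|\le5\theta$. Hence
\[
d(o,\rho_v^{-j}go)\le d(o,\gamma_v(s))+5\theta+d(\gamma_v(t),go).
\]
On the other hand, $|t-s|\ge(C_1-5)\theta$. By hyperbolicity,
\[
d(o,go)\ge d(o,\gamma_v(s))+d(\gamma_v(s),\gamma_v(t))+d(\gamma_v(t),go)-C\delta,
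\]
where $C$ depends only on $\lambda$. For $C_1$ large this contradicts minimality.
\end{proof}

\begin{lem}\label{lem:bend}
Let $g$ be reduced, $v\in I(1,g)$ and $h\in\langle\rho_v\rangle$. Then $hg$ is
reduced and $\varphi(hg)=\varphi(g)$.
\end{lem}

\begin{proof}
Write $h=\rho_v^j$. As $g$ is reduced, $v\in I(1,hg)$. By Lemma~\ref{lem:order},
\[
I(1,g)=I(1,v)\sqcup\{v\}\sqcup I(v,g),\qquad
I(1,hg)=I(1,v)\sqcup\{v\}\sqcup hI(v,g).
\]
For $u\in I(1,v)$ we have $p_u(hg)=p_u(v)=p_u(g)$. For $u\in I(v,g)$ we have
$p_u(1)=p_u(v)$ and $p_{hu}(1)=p_{hu}(v)$. So the pairs $(p_u(1),p_u(g))$ and
$(p_{hu}(1),p_{hu}(hg))$ differ by a common multiple of $L_u$. Finally,
$p_v(hg)=p_v(g)+jL_v$. Thus $hg$ is reduced.

Write $B(1,g)=P\rho_v^{-c}Q$ according to the first decomposition. By the above,
$B(1,hg)=P\rho_v^{-c-j}hQh^{-1}$. Therefore $B(1,hg)hg=P\rho_v^{-c}Qg$.
\end{proof}

\begin{lem}\label{lem:close}
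If $g_1,g_2,g_3$ are reduced and $g_1g_2g_3\in K$, then
$\varphi(g_1)\varphi(g_2)\varphi(g_3)$ is a product of at most $12$ conjugates of
relators.
\end{lem}

\begin{proof}
We use induction on $k=g_1g_2g_3$ with respect to $\prec$. The case $k=1$ is
Lemma~\ref{lem:twelve}. Otherwise, take $v$ and $h$ from
Theorem~\ref{thm:green}, and put $x_i=g_1\cdots g_i$, with $x_0=1$. Since
$a_v(x_0,x_3)>9\theta$, we have $v\in I(x_{i-1},x_i)$ for some $i$. Replace $g_i$
by $(x_{i-1}^{-1}hx_{i-1})g_i$. By Lemma~\ref{lem:bend}, applied to the vertex
$x_{i-1}^{-1}v$, the new element is reduced and has the same image under
$\varphi$. The new product is $hk\prec k$.
\end{proof}

\begin{thm}\label{thm:defect}
Assume \eqref{eq:sc}. Every solution in $\Gamma$ of a system $\Sigma$ has a
preimage $x$ in $G$ such that, for each $w\in\Sigma$, the element $w(x)$ is a
product of at most $12|w|$ conjugates of relators.
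\end{thm}

\begin{proof}
For each variable $y$, choose a reduced preimage $g_y$ of its value, and put
$x_y=\varphi(g_y)$. Let $w\in\Sigma$ have length $k$. Let $g_1,\dots,g_k$ be the
values of its letters, so that each is some $g_y^{\pm1}$ or $s^{\pm1}$. Then
$w(x)=\varphi(g_1)\cdots\varphi(g_k)$.

Choose reduced preimages $h_j$ of $\pi(g_1\cdots g_j)$, with $h_0=h_k=1$. By
Lemma~\ref{lem:close}, each $\varphi(h_{j-1})\varphi(g_j)\varphi(h_j)^{-1}$ is a
product of at most $12$ conjugates of relators. The product of these $k$ elements
is $w(x)$.
\end{proof}

\section{Removing Relators}\label{sec:remove}

\subsection{Blocks and Matches}\label{subsec:blocks}

We now fix a second projection system, which does not depend on the relators. Let
$G$ act acylindrically and non-elementarily on a hyperbolic graph. As $G$ has no
non-trivial finite normal subgroup, there is a loxodromic element $f$ whose
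maximal elementary subgroup is $\langle f\rangle$ \cite[Section 6]{DGO}. The
subgroup $\langle f\rangle$ is malnormal, and the translates of a quasi-axis of
$f$ by distinct cosets have uniformly bounded mutual projections.

Theorem~\ref{thm:system} gives a projection system on $G/\langle f\rangle$. We
write $[x,y]$ for its standard paths, $\#[x,y]$ for their numbers of vertices, and
$\ell(g)=\#[1,g]$. By malnormality,
\begin{equation}\label{eq:free}
\text{an element of $G$ that fixes two distinct vertices is trivial.}
\end{equation}

\begin{defn}
A \emph{block} of a standard path is a sequence of at least two consecutive
vertices. Its \emph{length} is the number of its vertices. A \emph{block of $r_i$}
is a block of $[1,r_i]$, recorded together with the index $i$ and its position.

A \emph{match} between a block $A$ of $r_i$ and a block $A'$ of $r_j$ is an
element of $G$ that carries $A$ onto $A'$, preserving or reversing the order. It
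is \emph{trivial} if $i=j$, the positions agree, and the order is preserved. By
\eqref{eq:free}, a trivial match is the identity.
\end{defn}

Fix an integer $u\ge2$ with $8u>\ell(s)$ for all $s\in S$.

\begin{defn}
Divide $[1,r_i]$, starting at its beginning, into
$\lfloor\ell(r_i)/8u\rfloor$ disjoint blocks of length $8u$, called \emph{cells}.
Let $i\in T\subseteq\{1,\dots,N\}$. A cell of $r_i$ is \emph{$T$-dirty} if it
contains a block of length $4u$ that has a non-trivial match with a block of some
$r_j$, $j\in T$. Otherwise it is \emph{$T$-clean}.
\end{defn}

\subsection{Removing a Relator along a Clean Cell}

Let $A$ be a $T$-clean cell of $r_i$, and let $x,y\in G$. An \emph{occurrence} of
$A$ in $[x,y]$ is an element $g$ that carries $A$ onto a block of $[x,y]$. Its
sign $\epsilon(g)$ is $1$ if it preserves the order, and $-1$ if it reverses the
order. A block carries at most one occurrence, by \eqref{eq:free} and because $A$
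is clean. Define
\[
D_A(x,y)=\prod_g g\,r_i^{-\epsilon(g)}g^{-1},\qquad \psi_A(h)=D_A(1,h)\,h,
\]
where the product runs over the occurrences in the order of their positions. As
before, $D_A(y,x)=D_A(x,y)^{-1}$ and $D_A$ is equivariant. Hence
$\psi_A(h^{-1})=\psi_A(h)^{-1}$, and $\pi\circ\psi_A=\pi$.

Since $A$ is clean, its only occurrence in $[1,r_i]$ is the identity, and it has
none in $[1,r_j]$ for $j\in T\setminus\{i\}$. It is too long to occur in $[1,s]$.
Therefore
\begin{equation}\label{eq:values}
\psi_A(r_i)=1,\qquad \psi_A(r_j)=r_j\ \ (j\in T\setminus\{i\}),\qquad
\psi_A(s)=s\ \ (s\in S\cup\{1\}).
\end{equation}

\begin{lem}\label{lem:mult}
Let $g,h\in G$. For all but at most $12$ of the $T$-clean cells $A$ of $r_i$, we
have $\psi_A(gh)=\psi_A(g)\psi_A(h)$.
\end{lem}

\begin{proof}
Consider the triangle $(x,y,z)=(1,g,gh)$. Suppose that every occurrence of $A$ in
a side lies within a leg. Let $Q_x,Q_y,Q_z$ be the products over the three legs.
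Then $D_A(x,y)=Q_xQ_y^{-1}$, and similarly for the other sides. So
$D_A(x,y)D_A(y,z)=D_A(x,z)$, which is the required identity.

By Lemma~\ref{lem:tripod}, an occurrence in a side that does not lie within a leg
contains the inner end vertex of one of the two legs of this side. There are at
most six pairs consisting of a side and such a vertex $v$. It is enough to show
that each pair accounts for at most two cells.

An occurrence through $v$ covers the $4u$ vertices just before $v$, or the $4u$
vertices just after $v$. If three distinct cells had such occurrences, two of them
would cover the same block of length $4u$. This gives a non-trivial match between
blocks of these two cells, so they are not clean.
\end{proof}

\begin{thm}\label{thm:remove}
Let $m\ge1$. Suppose that every non-empty $T\subseteq\{1,\dots,N\}$ with
$|T|\le12m$ contains an index $i$ such that $r_i$ has more than $444m$ cells that
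are $T$-clean.

Let $|\Sigma|\le m$, and let $x$ be a tuple in $G$ such that each $w(x)$,
$w\in\Sigma$, is a product of at most $12|w|$ conjugates of relators. Then
$\Sigma$ has a solution $x'$ in $G$ with $\pi(x')=\pi(x)$.
\end{thm}

\begin{proof}
For each $w\in\Sigma$ we have a relation
\[
w(x)\prod_{k}z_k\,r_{i_k}^{\pm1}z_k^{-1}=1
\]
with at most $12|w|$ factors. Regard the entries of $x$, the elements of $S$, the
$z_k$ and the relators as letters. The relations then have at most $37m$ letters
in total. Let $T$ be the set of indices $i_k$ that appear, so $|T|\le12m$. We use
induction on $|T|$. If $T$ is empty, take $x'=x$.

Otherwise, choose $i\in T$ as in the hypothesis. For each relation
$h_1\cdots h_q=1$ and each $j\le q$, apply Lemma~\ref{lem:mult} to the pair
$(h_1\cdots h_{j-1},h_j)$. At most $12\cdot37m=444m$ cells are excluded. Thus
there is a $T$-clean cell $A$ of $r_i$ such that
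$\psi_A(h_1)\cdots\psi_A(h_q)=1$ for all the relations.

By \eqref{eq:values}, these are relations of the same form for the tuple
$\psi_A(x)$, in which only the indices in $T\setminus\{i\}$ appear. Since
$\pi(\psi_A(x))=\pi(x)$, the induction hypothesis applies.
\end{proof}

\section{Standard Paths of Random Relators}\label{sec:random}

In this section, $p_v$, $a_v$ and $\theta$ refer to the system on
$G/\langle f\rangle$. Constants depend only on $G$, $S$, $\mu$ and this system,
and $n$ is large.

\subsection{The Projection Graph}

Let $X$ be the graph on $G\sqcup G/\langle f\rangle$ in which distinct $x,y$ are
adjacent when $[x,y]$ is empty. Its base point is $o=1$. By
\cite[Section 3]{BBFS}, $X$ is a quasi-tree, the sequence $x,[x,y],y$ is an edge
path, and
\begin{equation}\label{eq:qg}
\tfrac12(\#[x,y]+1)\le d(x,y)\le\#[x,y]+1\qquad(x\ne y).
\end{equation}
By Lemma~\ref{lem:order}, subpaths of standard paths are standard. So standard
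paths are $(2,2)$-quasi-geodesics.

The action of $G$ on $X$ is non-elementary. To see this, let $v=\langle f\rangle$,
$t\notin\langle f\rangle$ and $g=f^kt$. For $k$ large, $v\in[g^{-1}v,gv]$. By
Lemma~\ref{lem:order}(3), the vertices $g^jv$ lie on a bi-infinite standard path,
so $g$ is loxodromic. The function $p_v$ is constant on each of the two rays of
this path that start at $v$. For $j$ large, its values on these rays and on their
translates by $f^j$ are pairwise more than $3\theta$ apart. Any two of the four
rays then form a standard path, so $g$ and $f^jgf^{-j}$ are independent.

We use two known estimates for the $\mu$-random walk $(w_t)$ on $X$.

\begin{thm}[{\cite[Theorem 1.2]{MT}, \cite[Lemma 2.10]{Mah}}]\label{thm:walk}
There are $c,C>0$ such that, for all $t$, all $y\in X$ and all $D\ge0$,
\[
\Prob\bigl(d(o,w_to)\le ct\bigr)\le Ce^{-ct},\qquad
\Prob\bigl((y\mid w_to)_o\ge D\bigr)\le Ce^{-cD}.
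\]
Here $(\cdot\mid\cdot)_o$ is the Gromov product.
\end{thm}

By \eqref{eq:qg} and the stability of quasi-geodesics, there are $c_1,c_2,C_2>0$
such that, for all $t$ and all vertices $v$,
\begin{align}
\Prob\bigl(\ell(w_n)<c_1n\bigr)&\le C_2e^{-c_2n},\label{eq:drift}\\
\Prob\bigl(v\in[1,w_t]\bigr)&\le C_2e^{-c_2\#[1,v]}.\label{eq:shadow}
\end{align}
Put $b=2+\max\{\ell(g):\mu(g)>0\}$. By Lemma~\ref{lem:tripod}, the paths
$[1,w_{t-1}]$ and $[1,w_t]$ have a common initial segment that misses at most $b$
vertices of each. In particular, $\ell(w_t)\le bt$.

\subsection{Repeats}

Let $T\subseteq\{1,\dots,N\}$. The $a$-th vertex of $[1,r_i]$ has \emph{position}
$(i,a)$. We order positions lexicographically.

\begin{defn}
A block of $r_j$, $j\in T$, is a \emph{repeat} in $T$ if there is a match from a
block of some $r_i$, $i\in T$, onto it, under which each of its vertices comes
from a strictly earlier position.
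\end{defn}

A sub-block of a repeat is a repeat. Two blocks are called disjoint if their sets
of positions are disjoint.

\begin{lem}\label{lem:half}
Let $A,A'$ be blocks of length $q\ge4$, of relators with indices in $T$, that have
a non-trivial match. If $A'$ does not start earlier than $A$, then the last
$\lfloor q/2\rfloor$ vertices of $A'$ form a repeat in $T$.
\end{lem}

\begin{proof}
If the indices differ or the match preserves the order, then all of $A'$ is a
repeat. Otherwise, let the blocks start at $a\le a'$ in the same relator. The
vertex at $a'+k$ comes from $a+q-1-k$, which is earlier when $k\ge q/2$.
\end{proof}

\begin{lem}\label{lem:repeats}
There are $c_3,C_3>0$ with the following property. Let $|T|\le n$,
$q\ge C_3\ln n$ and $p\ge1$. The probability that there are $p$ pairwise disjoint
repeats in $T$ of length $q$ is at most $e^{-c_3qp}$.
\end{lem}

\begin{proof}
Reveal the walks with indices in $T$ one after the other, each step by step.

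Consider one walk $(w_t)$, with $w_n=r_j$ and $[1,r_j]=(v_1,v_2,\dots)$. Let
$\tau(k)$ be the first time $t$ at which $[1,w_t]$ begins with $v_1,\dots,v_k$.
The function $\tau$ is non-decreasing. Also $\ell(w_{\tau(k)})<k+b$, since
otherwise the path at the previous time would begin with $v_1,\dots,v_k$ as well.

Suppose that $v_a,\dots,v_{a+q-1}$ is a repeat. Put $s=\tau(a+1)$ and
$t=\tau(a+q-1)$. The \emph{data} of the repeat are its starting position, the
starting position of its source block, the direction of the match, and the times
$s,t$. There are at most $n^7$ possible data. We make two observations.

First, the vertex $y=v_{a+q-1}$ is determined by the data and by the steps
revealed up to time $s$ of this walk. Indeed, these steps determine the earlier
relators and $v_1,\dots,v_{a+1}$. They therefore determine the sources of $v_a$
and $v_{a+1}$, and hence the match, by \eqref{eq:free}. The vertices
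$v_{a+2},\dots,v_{a+q-1}$ are then determined successively, each being the image
of a vertex at an earlier position.

Second,
\begin{equation}\label{eq:event}
y\in[w_s,w_t]\qquad\text{and}\qquad\#[w_s,y]\ge q-b-4 .
\end{equation}
Indeed, in the triangle $(1,w_s,w_t)$, the leg at $1$ has at most
$\ell(w_s)\le a+b$ vertices. By Lemma~\ref{lem:tripod}, the vertices
$v_{a+b+3},\dots,v_{a+q-1}$ lie in the leg at $w_t$, and so appear in this order
in $[w_s,w_t]$.

Now fix the data, and define $y$ from the past by the above procedure. Let $E$ be
the event that the procedure succeeds and \eqref{eq:event} holds. It is decided by
time $t$. By \eqref{eq:shadow}, its probability conditioned on the past at time
$s$ is at most $C_2e^{-c_2(q-b-4)}$.

For disjoint repeats in the same relator, the time intervals $(s,t]$ are disjoint,
because $\tau$ is non-decreasing. Conditioning successively and summing over the
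data, we bound the required probability by
\[
\bigl(n^7C_2e^{-c_2(q-b-4)}\bigr)^p .
\]
For $C_3$ large, this is at most $e^{-c_2qp/2}$.
\end{proof}

From now on, cells are defined with $u=\lceil C_3\ln n\rceil$.

\begin{lem}\label{lem:dirty}
If the relators $r_i$, $i\in T$, have $k$ cells in total that are $T$-dirty, then
there are at least $k/2$ pairwise disjoint repeats in $T$ of length $u$.
\end{lem}

\begin{proof}
Cells are disjoint. So we are done if at least half of the dirty cells contain a
repeat of length $u$. Let $\mathcal D$ be the set of the other dirty cells, and
assume that $|\mathcal D|\ge k/2$.

Each $C\in\mathcal D$ contains a block $A$ of length $4u$ with a non-trivial match
to a block $A'$. By Lemma~\ref{lem:half}, $A'$ starts later than $A$, and the
second half $H_C$ of $A'$ is a repeat of length $2u$. It is matched with a block
of $C$.

Suppose that $H_C$ and $H_{C'}$ share $u$ positions, where $C\ne C'$. Then a block
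of length $u$ in $C$ is matched with a block in $C'$. The later of these two
blocks is a repeat, which contradicts the definition of $\mathcal D$. Hence any
two of the blocks $H_C$ share fewer than $u$ positions, and their first halves are
pairwise disjoint.
\end{proof}

Let $C_0,C_1$ be the constants of Theorem~\ref{thm:system} and \eqref{eq:sc} for
$\lambda=2$, and put $\varepsilon=c_1/(100C_0C_1)$.

\begin{thm}\label{thm:generic}
There are $d_0,\kappa_0>0$ such that, if $N\le e^{d_0n}$, the following hold with
probability at least $1-e^{-\kappa_0n}$.
\begin{enumerate}
\item[(R1)] $\ell(r_i)\ge c_1n$ for all $i$.
\item[(R2)] There is no non-trivial match of length at least $\varepsilon n$.
\item[(R3)] Every non-empty $T$ with $|T|\le n$ contains an index $i$ such that
$r_i$ has at least $c_1n/20u$ cells that are $T$-clean.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:drift}, (R1) fails with probability at most $NC_2e^{-c_2n}$. By
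Lemmas~\ref{lem:half} and~\ref{lem:repeats}, applied to sets of at most two
indices, (R2) fails with probability at most
$N^2e^{-c_3\lfloor\varepsilon n/2\rfloor}$.

Suppose that (R1) holds and that (R3) fails for a set $T$ of size $k$. Each $r_i$,
$i\in T$, then has at least $c_1n/8u-1-c_1n/20u\ge c_1n/16u$ dirty cells. By
Lemma~\ref{lem:dirty}, there are at least $kc_1n/32u$ disjoint repeats of length
$u$. By Lemma~\ref{lem:repeats}, the probability that this happens for some $T$ is
at most
\[
\sum_{k\ge1}N^ke^{-c_1c_3kn/32}.
\]
All three bounds are exponentially small for
$d_0=\min(c_2/2,\ c_3\varepsilon/8,\ c_1c_3/64)$.
\end{proof}

\subsection{Axes of the Relators}

\begin{lem}\label{lem:axes}
Assume \textup{(R1)} and \textup{(R2)}. Then each $r_i$ translates a
$(2,2)$-quasi-geodesic $\gamma_i$ in $X$ by a length $L_i\ge c_1n/2$, and the
hypothesis of Theorem~\ref{thm:system} holds with $g_i=r_i$ and
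$\Delta=20\varepsilon n$.
\end{lem}

\begin{proof}
Write $r=r_i$, and consider the triangle $(1,r,r^2)$. Its leg at $r$ is a terminal
segment of $[1,r]$, reversed, and also an initial segment of $r[1,r]$. So $r$ is
an order-reversing match between an initial and a terminal segment of $[1,r]$. By
(R2), this leg has fewer than $\varepsilon n$ vertices.

Let $v$ be a middle vertex of $[1,r]$. By Lemma~\ref{lem:tripod}, $v$ lies in the
leg at $1$ and $rv$ lies in the leg at $r^2$. Thus $v<rv$ in $[1,r^2]$, and
\[
p_v(rv)=p_v(r^2)=p_v(r),\qquad p_{rv}(v)=p_{rv}(1)=p_{rv}(r).
\]
The second identity gives $p_v(r^{-1}v)=p_v(1)$. Hence
$a_v(r^{-1}v,rv)=a_v(1,r)>3\theta$. By Lemma~\ref{lem:order}, the vertices $r^kv$
and the standard paths between them form a bi-infinite standard path $\gamma_i$,
which $r$ translates.

The path from $v$ to $rv$ is a part of $[1,r^2]$. By Lemma~\ref{lem:tripod},
$\gamma_i$ is therefore made of blocks of the paths $r^k[1,r]$, one for each $k$,
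with at most two vertices between consecutive ones. We call these blocks
\emph{stretches}. Each has length at least
$\ell(r)-2\varepsilon n-4\ge c_1n/2$. In particular, $L_i\ge c_1n/2$.

Suppose that the projection of $g'\gamma_j$ to $g\gamma_i$ has diameter more than
$20\varepsilon n$. By hyperbolicity, there are vertices $x,y$ of $g\gamma_i$ with
$d(x,y)\ge19\varepsilon n$, and vertices $x',y'$ of $g'\gamma_j$, such that
$d(x,x')$ and $d(y,y')$ are bounded independently of $n$. Apply the last assertion
of Lemma~\ref{lem:tripod} twice. It shows that $[x,y]$ and $[x',y']$ share a block
of length $\lceil10\varepsilon n\rceil$.

This block is shorter than a stretch, so it meets at most two stretches of each
line. It thus has a sub-block of length at least $\varepsilon n$ that lies in one
stretch of each line, say in $gr_i^k[1,r_i]$ and in $g'r_j^l[1,r_j]$. Then
$(g'r_j^l)^{-1}gr_i^k$ is a match of length at least $\varepsilon n$. By (R2) it
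is trivial. Hence $i=j$ and $g\langle r_i\rangle=g'\langle r_i\rangle$.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Lifting Solutions over Random Quotients}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d_0$ from Theorem~\ref{thm:generic}, and assume (R1)--(R3). By
Lemma~\ref{lem:axes}, the relators define a projection system with constant
$20C_0\varepsilon n$. Since
\[
C_1\cdot20C_0\varepsilon n=c_1n/5\le L_i,
\]
condition \eqref{eq:sc} holds for large $n$, and Theorem~\ref{thm:defect} applies.

Put $m=\lfloor\kappa n/\ln n\rfloor$. If $\kappa\le\kappa_0$ is small enough, then
$12m\le n$ and $444m<c_1n/20u$. By (R3), the hypothesis of
Theorem~\ref{thm:remove} holds.

Let $|\Sigma|\le m$, and take a solution of $\Sigma$ in $\Gamma$.
Theorem~\ref{thm:defect} lifts it up to conjugates of relators, and
Theorem~\ref{thm:remove} turns this lift into a solution in $G$ with the same
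image.
\end{proof}

\begin{cor}
Let $H$ be a finitely presented group. At density at most $d_0$, with overwhelming
probability, every homomorphism $H\to\Gamma$ is the composition of a homomorphism
$H\to G$ with $\pi$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the defining relations of $H$.
\end{proof}

\begin{prop}\label{prop:sharp}
There is $C>0$ such that, with overwhelming probability, some system of size at
most $Cn/\ln n$ has a solution in $\Gamma$ and none in $G$.
\end{prop}

\begin{proof}
The element $r_1$ is represented by a word of length $O(n)$ in $S^{\pm1}$. Put
$k=\lfloor\ln n/(2\ln(2|S|))\rfloor$. For each word $w$ of length $k$, introduce a
variable $y_w$ and the equation $y_w=w$. These equations have total size at most
$(k+1)\sqrt n$. Cut the word for $r_1$ into subwords of length $k$ and a shorter
remainder. This expresses $r_1=1$ as one more equation, of length $O(n/\ln n)$.
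The resulting system is solvable in $\Gamma$. It is solvable in $G$ only if
$r_1=1$, which has vanishing probability by \eqref{eq:drift}.
\end{proof}

\subsection{Universal Sentences over Random Quotients}

\begin{proof}[Proof of Theorem~\ref{thm:knight}]
We show that, with overwhelming probability, $\psi$ has the same truth value in
$\Gamma$ as in $G$. This property passes to Boolean combinations. Writing the
constants as words in $S$, we may therefore assume that $\psi$ is
\[
\exists y\ \bigl(\Sigma(y)=1\ \wedge\ v_1(y)\ne1\ \wedge\dots\wedge\ v_k(y)\ne1\bigr).
\]
Assume that the conclusion of Theorem~\ref{thm:main} holds and that $n$ is large.

If $\psi$ holds in $\Gamma$, lift a witness to a solution $x$ of $\Sigma$ in $G$.
Each $v_j(x)$ has non-trivial image in $\Gamma$, so $\psi$ holds in $G$.

If $\psi$ holds in $G$, fix a witness $x$, written in $S$ and independent of $n$.
Each $v_j(x)=1$ is an equation of bounded size with no variables, and it fails in
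$G$. By Theorem~\ref{thm:main} it fails in $\Gamma$. So $\pi(x)$ is a witness in
$\Gamma$.
\end{proof}

\begin{rem}\label{rem:radical}
Let $G=\langle t\mid t^3\rangle\rtimes F(a,b)$, where $a$ inverts $t$ and $b$
commutes with $t$, and let $\mu$ be uniform on
$\{1,t^{\pm1},a^{\pm1},b^{\pm1}\}$. This group is virtually free and
non-elementary. The relator $r_1$ inverts $t$ with probability tending to $1/2$,
and in that case $\pi(t)=1$. So the hypothesis on finite normal subgroups is
needed in both theorems, even for a single relator.
\end{rem}

\end{document}
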